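\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SR}{SR}
\newcommand{\G}{\mathcal G}
\numberwithin{equation}{section}

\title{A short proof that hyperelliptic surfaces are Loewner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of the theorem of M.~Katz and S.~Sabourau that
conformal metrics on hyperelliptic surfaces satisfy Loewner's torus
inequality.  We take the star-shaped domains of O.~Chodosh and
N.~Vikman, but measure their hyperbolic area instead of their area in
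the given metric.  The estimate then reduces to reversing a geodesic
segment, and applies to every conformal class in genus at least~$2$.
An independent argument improves the hyperelliptic bound $4/(g+1)$ for
the systolic ratio to $\pi/(g+1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Systoles and Loewner surfaces}

Let $X$ be a closed connected orientable surface of genus $g\geq1$,
with a Riemannian metric~$\G$.  Its \emph{systole} $\sys(\G)$ is the
length of a shortest loop that is not null-homotopic.  When $X$ is a
torus, a theorem of C.~Loewner, recorded in~\cite{Pu}, gives the sharp
bound
\begin{equation}
\label{loewner}
\sys(\G)^2\leq\frac{2}{\sqrt3}\,\area(\G).
\end{equation}

\begin{definition}
Following \cite{KS1}, we call $\G$ \emph{Loewner} when \eqref{loewner}
holds, whatever the genus of $X$.
\end{definition}

A conformal class on $X$ is \emph{hyperelliptic} if the corresponding
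Riemann surface is a ramified double cover of the sphere.  Our purpose
is to give a short proof of the following result.

\begin{theorem}[Katz--Sabourau \cite{KS1}]
\label{main}
All metrics in a hyperelliptic conformal class are Loewner.  This
includes all metrics in genus~$2$.
\end{theorem}

Beyond calculus, the proof uses two classical facts: the uniformization
theorem, and the invariance of the Liouville measure under the geodesic
flow.  It treats all genera $g\geq2$ at once and involves no
modification of the metric other than scaling.

Section~\ref{earlier} describes the known proofs and what we take from
them.  The whole proof of Theorem~\ref{main} is in Section~\ref{star}.
Section~\ref{half} is a supplement, on which nothing else depends, and
gives a sharper constant for hyperelliptic surfaces.

\section{Earlier estimates}
\label{earlier}

\begin{definition}
The scale-invariant quotient $\SR(\G)=\sys(\G)^2/\area(\G)$ is called
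the \emph{systolic ratio} of~$\G$.
\end{definition}

M.~Gromov \cite{Gr} showed that $\SR(\G)\leq\frac43$ for all $g\geq1$,
and his estimates yield \eqref{loewner} for $g>50$.  The range was
extended to $g\geq20$ in \cite{KS2}, and to $g\geq18$ in \cite{LS}.

The original proof of Theorem~\ref{main} has two parts.  Gromov's
regularization of metrics and his area estimate for balls, applied at
the Weierstrass points, give
\begin{equation}
\label{four}
\SR(\G)\leq\frac4{g+1}
\end{equation}
in a hyperelliptic class, which suffices for $g\geq3$.  Genus~$2$
requires Loewner's theorem on two auxiliary singular tori, followed by
a surgery on the resulting loops.

A second proof appeared in 2026.  O.~Chodosh and N.~Vikman
\cite[Theorem~4]{CV} proved that if $g\geq2$ and $\area(\G)=4\pi(g-1)$,
then for each $r>0$ the universal cover contains a $\G$-ball of radius
$r$ whose $\G$-area is at least $2\pi(\cosh r-1)$.  Since open balls of
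radius $\frac12\sys(\G)$ project injectively to $X$, Q.~Li \cite{Li}
deduced that
\begin{equation}
\label{li}
2\pi\left(\cosh\left(\tfrac12\sys(\G)\right)-1\right)\leq4\pi(g-1),
\end{equation}
and hence that all metrics in genus $g\geq2$ are Loewner.

We will reach \eqref{li} without the ball comparison theorem.  From
\cite{CV} we borrow the star-shaped domain swept out by those geodesic
segments of the uniformizing metric $\G_0$ which start at a given point
and have $\G$-length less than $r$.  From \cite{Li} we borrow the
injectivity observation.  Write $\G=f^2\G_0$, and describe the domain
in hyperbolic polar coordinates by $t<T(\theta)$.  Its $\G$-area is
\[
\int_0^{2\pi}\!\!\int_0^{T(\theta)}f^2\,\sinh t\;dt\,d\theta ,
\]
and a lower bound for this must balance two competing effects, since
$T$ is large where $f$ is small.  Our point is that no such bound is
needed.  A set which projects injectively to $X$ also has
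\emph{hyperbolic} area at most that of $X$, and the hyperbolic area is
\[
\int_0^{2\pi}\bigl(\cosh T(\theta)-1\bigr)\,d\theta .
\]
The factor $f$ has disappeared and the integrand is convex in $T$.  It
is therefore enough to know a mean value of $T$, and Lemma~\ref{mean}
computes one exactly.

\begin{remark}
Averaging a conformal factor along the geodesics of constant curvature
is the method of Loewner and P.~Pu \cite{Pu}, carried over to higher
genus by A.~Katok \cite{Ka}.  Areas of disks were averaged with the
Liouville measure in \cite{KS3}.  Lemma~\ref{mean} is a form of the
classical fact that a time change of a flow preserves a suitably
weighted measure.  We claim no novelty for these ideas, nor for the
statements of Section~\ref{star}, which follow from \cite{CV,Li}.  Our
contribution there is the shortcut just described.
\end{remark}

\section{Hyperbolic area and the proof of Theorem~\ref{main}}
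\label{star}

We prove the following stronger statement.

\begin{theorem}
\label{all}
Every metric $\G$ on a closed orientable surface $X$ of genus $g\geq2$
satisfies $\SR(\G)\leq\frac{16}{15}<\frac2{\sqrt3}$.
\end{theorem}

By uniformization, $\G=f^2\G_0$, where $f>0$ and $\G_0$ has
curvature~$-1$ and area $A=4\pi(g-1)$.  Scale $\G$ so that its area is
also $A$.  Then $f^2$ has mean value $1$ with respect to $\G_0$, so by
the Cauchy--Schwarz inequality $f$ has mean value at most $1$.  Set
$r=\frac12\sys(\G)$.

Let $SX$ be the unit tangent bundle of $\G_0$.  Let $\mu$ be its
Liouville probability measure, which chooses a point uniformly for
$\G_0$ and then a direction uniformly.  For $v\in SX$, let $\gamma_v$
be the $\G_0$-geodesic with initial velocity $v$.  Define a positive
continuous function $T$ on $SX$ by
\begin{equation}
\label{T}
\int_0^{T(v)}f(\gamma_v(t))\,dt=r .
\end{equation}
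Thus $T(v)>t$ if and only if the segment $\gamma_v|_{[0,t]}$ has
$\G$-length less than~$r$.

\begin{lemma}
\label{mean}
We have $\displaystyle\int_{SX}f(\gamma_v(0))\,T(v)\,d\mu(v)=r$.
\end{lemma}

\begin{proof}
Fix $t>0$.  The map $v\mapsto-\gamma_v'(t)$ preserves $\mu$, being the
time-$t$ geodesic flow followed by $v\mapsto-v$.  It reverses the
segment $\gamma_v|_{[0,t]}$.  Hence it exchanges the two endpoints and
preserves the condition $T(v)>t$, so that
\[
\int_{\{T>t\}}f(\gamma_v(0))\,d\mu(v)
=\int_{\{T>t\}}f(\gamma_v(t))\,d\mu(v).
\]
Integrate over $t\in(0,\infty)$ and exchange the order of integration.
The left side becomes the integral in the statement, and the right side
becomes $r$ by \eqref{T}.
\end{proof}

\begin{proposition}
\label{ball}
We have $2\pi(\cosh r-1)\leq A$.
\end{proposition}

\begin{proof}
Let $m(x)$ be the mean of $T$ over the unit circle at $x\in X$.  By
Lemma~\ref{mean}, the function $fm$ has mean value $r$ on $(X,\G_0)$.
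Since $f$ has mean value at most $1$, there is a point $x$ with
$m(x)\geq r$.

Take hyperbolic polar coordinates $(t,\theta)$ on the universal cover,
centered at a lift $\tilde x$ of $x$, and let
$\Omega=\{0\leq t<T(\theta)\}$.  Each point of $\Omega$ is joined to
$\tilde x$ by a segment of $\G$-length less than $r$.  Any two points
of $\Omega$ are therefore joined by a path of $\G$-length less than
$\sys(\G)$.  If they were distinct and had the same image in $X$, this
path would project to a noncontractible loop, which is impossible.  So
$\Omega$ projects injectively, and by convexity of $\cosh$,
\[
A\geq\area_{\G_0}(\Omega)
=\int_0^{2\pi}\bigl(\cosh T(\theta)-1\bigr)\,d\theta
\geq2\pi\bigl(\cosh m(x)-1\bigr).
\]
As $m(x)\geq r$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
We have $\SR(\G)=4r^2/A$ and $A\geq4\pi$.  If $r^2\leq3$, then
$\SR(\G)<1$.  If $r^2>3$, then Proposition~\ref{ball} and the Taylor
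series of $\cosh$ give
\[
A\geq\pi r^2\left(1+\frac{r^2}{12}\right)>\frac{15}4\,r^2 ,
\]
so that $\SR(\G)<\frac{16}{15}$.
\end{proof}

This proves Theorem~\ref{main} in every genus $g\geq2$.

\begin{remark}
If tori are counted as hyperelliptic, the remaining case $g=1$ is
Loewner's own theorem.  For completeness we recall his argument.  Write
$\G=f^2\G_0$, with $\G_0$ flat and of the same area as $\G$.  The
translates of a shortest closed $\G_0$-geodesic have mean $\G$-length
equal to $\sys(\G_0)$ times the mean of $f$.  Hence
$\sys(\G)\leq\sys(\G_0)$.  For $\G_0$, inequality \eqref{loewner} is
the elementary bound for the shortest vector of a plane lattice.
\end{remark}

\section{Half-turns and a sharper hyperelliptic estimate}
\label{half}

For large $g$, inequality \eqref{li} bounds the systolic ratio only by
a quantity of order $(\log g)^2/g$, and so does not recover
\eqref{four}.  We now improve \eqref{four}, again without regularizing
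the metric.  We have not found the following constant in the
literature.

\begin{proposition}
\label{pi}
A metric $\G$ in a hyperelliptic conformal class of genus $g\geq2$
satisfies $\SR(\G)\leq\pi/(g+1)$.
\end{proposition}

Since $\frac\pi3<\frac2{\sqrt3}$, this also implies
Theorem~\ref{main} for $g\geq2$, independently of Section~\ref{star}.
As in \cite{KS1}, we place disjoint disks around the $2g+2$ fixed
points of the hyperelliptic involution~$J$.  Instead of metric balls we
use sets of small displacement, as in the thick-thin decomposition.
Their area is estimated by Pu's argument \cite{Pu}; see \cite{BCIK} and
\cite{CCLW} for earlier uses of his method on hyperelliptic surfaces
and on disks.

Identify the universal cover of $X$ with the hyperbolic plane.  Let $d$
be the distance of the lift of $\G$, and put $s=\sys(\G)$.  Let $W$ be
the preimage of the fixed point set of $J$.  For $p\in W$, the lift of
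$J$ fixing $p$ is the hyperbolic half-turn $\sigma_p$ about $p$.  For
$p\neq q$ in $W$, the product $\sigma_q\sigma_p$ is a nontrivial deck
transformation.

\begin{definition}
For $p\in W$, let $U_p$ be the component containing $p$ of the open set
$\{x: d(x,\sigma_px)<s/2\}$.  Let $D_p$ be $U_p$ with its holes filled
in, that is, the union of the interiors of all Jordan curves in $U_p$.
\end{definition}

Both sets are $\sigma_p$-invariant, and a deck transformation $\tau$
carries them to $U_{\tau p}$ and $D_{\tau p}$.  They are bounded,
because $d$ is bilipschitz to the hyperbolic distance, for which $x$ is
twice as far from $\sigma_px$ as from $p$.

Finitely many Jordan curves in $U_p$ always lie in a compact connected
subsurface of $U_p$, whose outer boundary surrounds them all.  Hence
$D_p$ is a simply connected domain.  It contains $U_p$, and a small
disk that misses $U_p$ lies either inside $D_p$ or outside it.  Thus
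$\partial D_p\subset\partial U_p$, and
\begin{equation}
\label{boundary}
d(x,\sigma_px)=s/2\qquad\text{for all }x\in\partial D_p .
\end{equation}

\begin{lemma}
\label{disjoint}
The domains $D_p$, for $p\in W$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $p\neq q$.  If $x\in U_p\cap U_q$, then
$d(\sigma_px,\sigma_qx)<s$ by the triangle inequality.  This is
impossible, since the nontrivial deck transformation $\sigma_q\sigma_p$
sends $\sigma_px$ to $\sigma_qx$.  So the sets $U_p$ are pairwise
disjoint.

Suppose that $D_p$ meets $D_q$.  Then two disjoint Jordan curves
$c\subset U_p$ and $c'\subset U_q$ have overlapping interiors, so one
surrounds the other, say $c$ surrounds $c'$.  As $U_q$ is connected and
misses $c$, the curve $c$ surrounds $q$, and so does $\sigma_qc$.  The
latter curve lies in $\sigma_qU_p=\sigma_q\sigma_pU_p=U_{\sigma_qp}$,
and is therefore disjoint from $c$.  Hence one of the curves $c$,
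$\sigma_qc$ lies strictly inside the other.  Applying $\sigma_q$ gives
the opposite inclusion, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pi}]
Let $\varphi$ be a Riemann map from the unit disk onto $D_p$ with
$\varphi(0)=p$.  By the Schwarz lemma,
$\sigma_p\varphi(z)=\varphi(-z)$.  By \eqref{boundary}, the quantity
\[
\ell(\rho)=\min_{|z|=\rho}d\bigl(\varphi(z),\varphi(-z)\bigr)
\]
tends to $s/2$ as $\rho\to1$.

Use stereographic projection to identify $\{|z|\leq\rho\}$ with a round
unit hemisphere $H$, so that opposite boundary points are antipodal.
The pullback of $\G$ is then $h^2$ times the round metric, for some
function $h>0$.  Every great circle other than the equator meets $H$ in
a semicircle of $\G$-length at least $\ell(\rho)$.  The mean of this
length over all great circles is $\frac12\int_Hh$.  By the
Cauchy--Schwarz inequality,
\[
\ell(\rho)^2\leq\frac14\cdot2\pi\int_Hh^2
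\leq\frac\pi2\,\area_{\G}(D_p).
\]
Letting $\rho\to1$ gives $\area_{\G}(D_p)\geq s^2/(2\pi)$.

Finally, choose one point $p\in W$ above each fixed point of $J$.  By
Lemma~\ref{disjoint}, the corresponding $2g+2$ domains project
injectively to disjoint subsets of $X$.  Therefore
$\area(\G)\geq(g+1)s^2/\pi$.
\end{proof}

\end{document}
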